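\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{knownthm}{Theorem}
\newtheorem{knownlemma}{Lemma}
\renewcommand{\theknownthm}{\Alph{knownthm}}
\renewcommand{\theknownlemma}{\Alph{knownlemma}}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[M\'at\'e--Nevai--Totik theorem for Krein systems]
{A short proof of the M\'at\'e--Nevai--Totik theorem for Krein systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gubkin's continuous version of the M\'at\'e--Nevai--Totik
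theorem, and hence of the Ces\`aro boundedness of eigenfunctions of Dirac operators
with square-summable potentials. The difficult half of the theorem is reduced to one
application of the Schwarz integral formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $p,q$ be real functions on $\R_+=[0,\infty)$. Generalized eigenfunctions of the
Dirac operator with potential $Q$ are the solutions of
\begin{equation}\label{dirac}
 Jf'+Qf=\lambda f,\qquad f(0)=\begin{pmatrix}1\\0\end{pmatrix},\qquad
 J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
 Q=\begin{pmatrix}-q&p\\p&q\end{pmatrix}.
\end{equation}
M.~Christ and A.~Kiselev \cite{CK} showed that $f$ is bounded for almost all real
$\lambda$ when $Q\in L^s$, $1\le s<2$. C.~Muscalu, T.~Tao and C.~Thiele \cite{MTT}
conjectured the same for $s=2$; see \cite{Polt}, \cite{Den26} for later work on this
question. P.~Gubkin \cite{Gub} established the conjecture in the mean.

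\begin{thm}\label{thm:dirac}
If $p,q\in L^2(\R_+)$, then for almost all $\lambda\in\R$ the solution of
\eqref{dirac} satisfies
\[
 \sup_{r>0}\frac1r\int_0^r|f(t)|^2\,dt<\infty .
\]
\end{thm}

He derived this from an asymptotic formula for Krein systems, Theorem~\ref{thm:main}
below, which is the central result of \cite{Gub}. The purpose of this note is to give
a simpler proof of both theorems under the original assumptions.

\subsection{Krein systems}
Given a complex function $a\in L^1_{\loc}(\R_+)$, the Krein system \cite{Krein} is
\begin{equation}\label{krein}
 \partial_sP=izP-\ol{a(s)}\,P_*,\qquad \partial_sP_*=-a(s)P,\qquad
 P(0,z)=P_*(0,z)=1 .
\end{equation}
Its spectral measure (see \cite{Den}) is a measure $\sigma$ on $\R$ with
$\int(1+t^2)^{-1}d\sigma(t)<\infty$ such that, for all compactly supported
$h\in L^2(\R_+)$,
\begin{equation}\label{isometry}
 \|\U h\|_\sigma=\|h\|_2,\qquad\text{where}\quad
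 \U h(z)=\int_0^\infty h(s)P(s,z)\,ds .
\end{equation}
Here $\|\cdot\|_\sigma$ and $\|\cdot\|_2$ are the $L^2$ norms for $\sigma$ and for
Lebesgue measure. A measure $\sigma=\sigma'\,dt+\sigma_{\rm s}$, with singular part
$\sigma_{\rm s}$, is in the \emph{Szeg\H{o} class} if
\[
 \int_\R\frac{d\sigma(t)}{1+t^2}+\int_\R\frac{|\log\sigma'(t)|}{1+t^2}\,dt<\infty .
\]
As in \cite{Gub}, the following classical fact is used only to pass from Krein systems
to Theorem~\ref{thm:dirac}.

\begin{knownthm}[{\cite[Theorem 11.1]{Den}}]\label{thm:L2}
If $a\in L^2(\R_+)$, then the spectral measure of \eqref{krein} is in the Szeg\H{o}
class.
\end{knownthm}

\subsection{M\'at\'e--Nevai--Totik theorem}
Let $\varphi_k$ be the orthonormal polynomials on the unit circle for a probability
measure $\mu$ on $[-\pi,\pi)$ with $\log\mu'\in L^1$. A.~M\'at\'e, P.~Nevai and
V.~Totik \cite{MNT} proved that
\begin{equation}\label{mnt}
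 \lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}|\varphi_k(e^{ix})|^2=\frac1{2\pi\mu'(x)}
 \qquad\text{for almost all }x.
\end{equation}
The continuous version reads as follows.

\begin{thm}[{\cite[Theorem 2]{Gub}}]\label{thm:main}
Suppose that $a\in L^1_{\loc}(\R_+)$ and that the spectral measure $\sigma$ of
\eqref{krein} is in the Szeg\H{o} class. Then
\[
 \lim_{r\to\infty}\frac1r\int_0^r|P(s,x)|^2\,ds=\frac1{2\pi\sigma'(x)}
 \qquad\text{for almost all }x\in\R .
\]
\end{thm}

\subsection{Earlier proofs}
The difficulty in both results is the lower bound for the Christoffel function.
The proof in \cite{Gub} follows \cite{MNT}. It splits two singular integrals into near
and far parts, and the near parts require a separate uniform estimate of the extremal
function. It also uses the Christoffel--Darboux formula and Krein's theorem on the
limit of $P_*$. A.~Poltoratski \cite[Section 6]{Polt} obtained asymptotics of
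reproducing kernels of Dirac systems by rescaling and compactness. On the circle,
R.~Bessonov \cite{Bes} found a short proof of \eqref{mnt} with an error term, later
developed in \cite{BN}. It rests on Khrushchev's formula and on a product formula from
\cite{BD21} for the entropy in terms of Schur iterates. He pointed out that the product
formula has no direct continuous counterpart, and left the transfer to Krein systems
open.

Our proof needs none of these tools. Let $G$ be the product of the extremal function
and the Szeg\H{o} function. We recover $G$ from $\Im G$ by the Schwarz formula, bound
$|\Im G|/|G|$ pointwise, and apply the Cauchy--Schwarz inequality. The outcome is an
explicit two-sided entropy estimate, Theorem~\ref{thm:quant}.

We have not seen this step elsewhere, but the surrounding ideas are known. The Fej\'er
test function, and the use of the location of zeros to move a distance $\delta/r$ off
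the boundary, go back to \cite{MN}. The Hadamard product is used for this purpose in
\cite{Gub}. The two Cauchy integrals that make up the Schwarz formula appear separately
in \cite{MNT}, \cite{Gub}. Measuring the error by the entropy function of \cite{BD20}
is Bessonov's idea \cite{Bes}. For its interpretation as a variance, as in
\eqref{variance} below, and its use to control arguments, see \cite{Bes24}, \cite{BN}.

\subsection{Structure of the paper}
Section~\ref{sec:dirac} reduces Theorem~\ref{thm:dirac} to Theorem~\ref{thm:main}.
Section~\ref{sec:prelim} collects standard facts, and the proof itself occupies
Sections~\ref{sec:quant}--\ref{sec:lower}.

\section{Dirac equation. Proof of Theorem \ref{thm:dirac}}\label{sec:dirac}
We use the usual reduction to a Krein system. For real $\lambda$ the components
$f_1,f_2$ of $f$ are real, and \eqref{dirac} says that $E=f_1+if_2$ solves
\[
 E'=i\lambda E+(p+iq)\ol E,\qquad E(0)=1.
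\]
Define $a\in L^2(\R_+)$ by $a(2t)=\frac12(-p(t)+iq(t))$. Differentiation shows that the
solution of \eqref{krein} is $P(2t,\lambda)=e^{i\lambda t}E(t)$,
$P_*(2t,\lambda)=e^{i\lambda t}\ol{E(t)}$. Therefore
\[
 \frac1r\int_0^r|f(t)|^2\,dt=\frac1{2r}\int_0^{2r}|P(s,\lambda)|^2\,ds .
\]
This expression is continuous in $r$ and tends to $1$ as $r\to0$. By
Theorems~\ref{thm:L2} and~\ref{thm:main}, for almost all $\lambda$ it has a finite limit
as $r\to\infty$, and so it is bounded. \qed

\section{Christoffel functions. Proof of Theorem \ref{thm:main}}

\subsection{Preliminaries}\label{sec:prelim}
Write $\Po[\nu](x+iy)=\frac y\pi\int\frac{d\nu(t)}{(t-x)^2+y^2}$ for the Poisson
integral. For $\sigma$ in the Szeg\H{o} class, let $D$ be its Szeg\H{o} function: an
outer function in the upper half-plane $\Cm_+$ with $|D|^2=\sigma'$ almost everywhere
on $\R$. It is unique up to a unimodular factor. We have
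\[
 |D(z)|^2=\exp\Po[\log\sigma'](z),\qquad\text{and we put}\qquad
 \eta(z)=\frac{\Po[\sigma](z)}{|D(z)|^2}-1 .
\]
By Jensen's inequality $\eta\ge0$; the entropy function of \cite{BD20} is
$\log(1+\eta)$.

We need two textbook facts about the Hardy space $H^2=H^2(\Cm_+)$, see
\cite[Chapter II]{Gar}. First, since $D$ is outer,
\begin{equation}\label{smirnov}
 u\in H^2,\quad uD\in L^2(\R)\quad\Longrightarrow\quad uD\in H^2 .
\end{equation}
Second, for $G\in H^2$ and $z\in\Cm_+$,
\begin{equation}\label{cauchy}
 G(z)=\frac1{2\pi i}\int_\R\frac{G(t)}{t-z}\,dt=\frac1\pi\int_\R\frac{\Im G(t)}{t-z}\,dt .
\end{equation}
The last expression is the Schwarz formula. It follows from the Cauchy formula before
it because $\int\ol{G(t)}(t-z)^{-1}dt=0$.

Let $PW_r$ consist of the functions $\int_0^rh(s)e^{isz}\,ds$ with $h\in L^2(0,r)$.
The Christoffel function of $\sigma$ is
\begin{equation}\label{extremal}
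 m_r(\sigma,x)=\inf\bigl\{\|f\|_\sigma^2:\ f\in PW_r,\ f(x)=1\bigr\}.
\end{equation}
The Krein system enters the proof only through the following standard lemma
\cite[Lemma 8.2]{Den}. We recall a proof to make clear that $a\in L^1_{\loc}$ suffices.

\begin{knownlemma}\label{lem:christoffel}
If $\sigma$ is the spectral measure of \eqref{krein}, then the infimum
\eqref{extremal} is attained by exactly one function, and
$m_r(\sigma,x)^{-1}=\int_0^r|P(s,x)|^2\,ds$.
\end{knownlemma}

\begin{proof}
By \eqref{isometry} and the Cauchy--Schwarz inequality, with its case of equality, it is
enough to check that $\U$ maps $L^2(0,r)$ onto $PW_r$. Iterating the integral form of
\eqref{krein} gives
\[
 P(s,z)=e^{isz}+\sum_{n\ge1}\int_{s>s_1>\dots>s_n>0}A_n\,e^{i(s-\tau)z}\,ds_1\dots ds_n,
\]
where $A_n=(-1)^n\ol{a(s_1)}a(s_2)\ol{a(s_3)}\cdots$ has $n$ factors of $a$ or $\ol a$,
and $\tau=s_1-s_2+\dots\pm s_n\in(0,s_1]$. Hence
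$\U h(z)=\int_0^r(h+Vh)(s)e^{isz}ds$, where
\[
 Vh=\sum_{n\ge1}\int_{r>s_1>\dots>s_n>0}A_n\,
 (h\mathbf 1_{(s_1,r)})(\,\cdot+\tau)\,ds_1\dots ds_n .
\]
In the equivalent norm $\|e^{Ns}h(s)\|_2$ on $L^2(0,r)$ we have
$\|V\|\le\sum_n\int|A_n|e^{-N\tau}$. This tends to zero as $N\to\infty$ by dominated
convergence, since $\sum_n\int|A_n|\le\exp\int_0^r|a|$. So $I+V$ is invertible.
\end{proof}

\subsection{A quantitative form of Theorem \ref{thm:main}}\label{sec:quant}

\begin{thm}\label{thm:quant}
Let $\sigma$ be in the Szeg\H{o} class, let $x\in\R$ and $r>0$, and suppose that the
infimum \eqref{extremal} is attained by exactly one function. Then for every $y>0$
\begin{equation}\label{quant}
 \left|\log\frac{r\,m_r(\sigma,x)}{2\pi|D(x+iy)|^2}\right|
 \le ry+\sqrt{\frac{8\,\eta(x+iy)}{ry}} .
\end{equation}
\end{thm}

\begin{proof}[Derivation of Theorem \ref{thm:main}]
Apply Fatou's theorem \cite[Section I.5]{Gar} to $\Po[\sigma]$ and $\Po[\log\sigma']$.
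For almost all $x$ it gives $|D(x+iy)|^2\to\sigma'(x)\in(0,\infty)$ and
$\eta(x+iy)\to0$ as $y\to0$. At such a point, \eqref{quant} with $y=\delta/r$ yields
\[
 \limsup_{r\to\infty}\left|\log\frac{r\,m_r(\sigma,x)}{2\pi\sigma'(x)}\right|\le\delta
\]
for every $\delta>0$. In view of Lemma~\ref{lem:christoffel}, this is
Theorem~\ref{thm:main}.
\end{proof}

We turn to Theorem~\ref{thm:quant}. Its statement is invariant under translation of
$\sigma$ and under multiplication of $\sigma$ by a positive constant. So we may assume
that $x=0$ and $D(iy)=1$. Put $m=m_r(\sigma,0)$ and $\eps=\sqrt{2\eta(iy)/(ry)}$.
Since $\log(1+\eps)\le\eps$, it suffices to prove
\begin{equation}\label{goal}
 \frac1{e^{ry/2}(1+\eps)}\le\sqrt{\frac{rm}{2\pi}}\le e^{ry/2}(1+\eps).
\end{equation}
Both inequalities will come from the two identities
\begin{equation}\label{variance}
 \int_\R\frac{\sin^2(rt/2)}{t^2}\,dt=\frac{\pi r}2,\qquad\qquad
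 \int_\R\frac{|D(t)-1|^2\,dt+d\sigma_{\rm s}(t)}{t^2+y^2}=\frac{\pi r}2\,\eps^2 .
\end{equation}
The first is classical. For the second, note that $D(z)/(z+iy)\in H^2$ by
\eqref{smirnov}, so the Cauchy formula at $iy$ gives $\int D(t)(t^2+y^2)^{-1}dt=\pi/y$.
Expanding $|D-1|^2$, we find that the integral equals
$\frac\pi y(\Po[\sigma](iy)-2+1)=\frac\pi y\eta(iy)$, as claimed.

\subsection{Upper bound}
The function $g(t)=(e^{irt}-1)/(irt)$ is admissible in \eqref{extremal}. It satisfies
\[
 \|g\|_2=\sqrt{2\pi/r},\qquad
 |g(t)|\,|t-iy|\le\frac2r+y\le\frac2r\,e^{ry/2}\quad(t\in\R).
\]
Now $\|g\|_\sigma$ is the norm of $(gD,g)=(g,0)+(g(D-1),g)$ in
$L^2(\R)\oplus L^2(\sigma_{\rm s})$. By the triangle inequality and \eqref{variance},
\[
 \sqrt m\le\|g\|_\sigma\le\sqrt{\frac{2\pi}r}+\frac2r\,e^{ry/2}\sqrt{\frac{\pi r}2}\,\eps
 \le\sqrt{\frac{2\pi}r}\;e^{ry/2}(1+\eps).
\]
This is the right-hand inequality in \eqref{goal}.

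\subsection{The extremal function}
Let $f$ be the minimizer in \eqref{extremal}, so that $f(0)=1$ and
$\|f\|_\sigma^2=m$.

\begin{lemma}\label{lem:zeros}
The function $F(z)=e^{-irz/2}f(z)$ is real on $\R$, and $|f(iy)|\ge e^{-ry/2}$.
\end{lemma}

\begin{proof}
By the Paley--Wiener theorem, $F$ is the unique minimizer of $\|F\|_\sigma$ among the
entire functions of exponential type at most $r/2$ that lie in $L^2(\R)$ and equal $1$
at the origin. If $\zeta$ is a zero of $F$, then the functions
\[
 \ol{F(\ol z)}\qquad\text{and}\qquad F(z)\,\frac{1-z/\ol\zeta}{1-z/\zeta}
\]
belong to this class and have the same modulus on $\R$ as $F$. Hence both equal $F$.
Thus $F$ is real on $\R$ and all its zeros $t_k$ are real. Hadamard's theorem gives
$F(z)=e^{cz}\prod_k(1-z/t_k)e^{z/t_k}$ with $c=F'(0)\in\R$. At $z=iy$ every factor has
modulus at least $1$, so $e^{ry/2}|f(iy)|=|F(iy)|\ge1$.
\end{proof}

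\subsection{Lower bound}\label{sec:lower}
Put $G=fD$. Then $\|G\|_2\le\|f\|_\sigma=\sqrt m$, and $G\in H^2$ by \eqref{smirnov}
because $PW_r\subset H^2$. On $\R$ write $D=|D|e^{i\theta}$, and observe that
\[
 |\sin\theta|=\bigl|\Im(|D|-e^{-i\theta})\bigr|\le\bigl||D|-e^{-i\theta}\bigr|=|D-1|.
\]
Since $F$ is real on $\R$, for almost all $t$ we get
\[
 |\Im G(t)|=|G(t)|\,\Bigl|\sin\Bigl(\frac{rt}2+\theta(t)\Bigr)\Bigr|
 \le|G(t)|\,\Bigl(\Bigl|\sin\frac{rt}2\Bigr|+|D(t)-1|\Bigr).
\]
Recall that $G(iy)=f(iy)$. Applying in turn Lemma~\ref{lem:zeros}, the Schwarz formula
\eqref{cauchy}, the Cauchy--Schwarz inequality and \eqref{variance}, we obtain
\begin{align*}
 e^{-ry/2}\le|G(iy)|&\le\frac1\pi\int_\R\frac{|\Im G(t)|}{|t-iy|}\,dt\\
 &\le\frac{\sqrt m}\pi\left(\Bigl\|\frac{\sin(rt/2)}t\Bigr\|_2
 +\Bigl\|\frac{D(t)-1}{t-iy}\Bigr\|_2\right)
 \le\sqrt{\frac{rm}{2\pi}}\,(1+\eps).
\end{align*}
This is the left-hand inequality in \eqref{goal}. Theorem~\ref{thm:quant}, and with it
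Theorems~\ref{thm:main} and~\ref{thm:dirac}, are proved. \qed

\begin{rem}
Theorem~\ref{thm:quant} also yields the original result \eqref{mnt}. Let $\sigma$ be the
$2\pi$-periodic extension of $\mu$. Functions in $PW_n$ are exactly those of the form
$f(t)=\sum_{k<n}\varphi_k(e^{it})\int_0^1c_k(s)e^{ist}ds$ with $c_k\in L^2(0,1)$.
Parseval's identity for the sequence $f(t+2\pi j)$, $j\in\mathbb Z$, followed by
integration against $d\mu(t)$, gives $\|f\|_\sigma^2=\sum_k\|c_k\|_2^2$. Hence the
minimizer in \eqref{extremal} is unique and
$m_n(\sigma,x)^{-1}=\sum_{k<n}|\varphi_k(e^{ix})|^2$. One concludes as in
Section~\ref{sec:quant}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bes}
R.~V. Bessonov.
Entropy function and orthogonal polynomials.
{\em J. Approx. Theory}, 272, 2021. arXiv:2104.11196.

\bibitem{Bes24}
R.~Bessonov.
On rate of convergence for universality limits.
arXiv:2306.13722.

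\bibitem{BD20}
R.~Bessonov and S.~Denisov.
A spectral Szeg\H{o} theorem on the real line.
{\em Adv. Math.}, 359:106851, 2020.

\bibitem{BD21}
R.~Bessonov and S.~Denisov.
Zero sets, entropy, and pointwise asymptotics of orthogonal polynomials.
arXiv:1911.11280.

\bibitem{BN}
R.~Bessonov and A.~Nicolau.
From local to global asymptotic behaviour of orthogonal polynomials.
arXiv:2606.04640.

\bibitem{CK}
M.~Christ and A.~Kiselev.
Scattering and wave operators for one-dimensional Schr\"odinger operators with slowly
decaying nonsmooth potentials.
{\em Geom. Funct. Anal.}, 12(6):1174--1234, 2002.

\bibitem{Den}
S.~A. Denisov.
Continuous analogs of polynomials orthogonal on the unit circle and Kre\u{\i}n systems.
{\em Int. Math. Res. Surv.}, Art. ID 54517, 2006.

\bibitem{Den26}
S.~A. Denisov.
The strong version of nonlinear Carleson conjecture fails.
arXiv:2605.01658.

\bibitem{Gar}
J.~B. Garnett.
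{\em Bounded analytic functions}.
Academic Press, New York, 1981.

\bibitem{Gub}
P.~Gubkin.
Mate--Nevai--Totik theorem for Krein systems.
{\em Integral Equations Operator Theory}, 93, 2021. arXiv:2011.14374.

\bibitem{Krein}
M.~G. Kre\u{\i}n.
Continuous analogues of propositions on polynomials orthogonal on the unit circle.
{\em Dokl. Akad. Nauk SSSR}, 105:637--640, 1955.

\bibitem{MN}
A.~M\'at\'e and P.~Nevai.
Bernstein's inequality in $L^p$ for $0<p<1$ and $(C,1)$ bounds for orthogonal
polynomials.
{\em Ann. of Math. (2)}, 111(1):145--154, 1980.

\bibitem{MNT}
A.~M\'at\'e, P.~Nevai, and V.~Totik.
Szeg\H{o}'s extremum problem on the unit circle.
{\em Ann. of Math. (2)}, 134(2):433--453, 1991.

\bibitem{MTT}
C.~Muscalu, T.~Tao, and C.~Thiele.
A Carleson theorem for a Cantor group model of the scattering transform.
{\em Nonlinearity}, 16(1):219--246, 2003.

\bibitem{Polt}
A.~Poltoratski.
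Pointwise convergence of the non-linear Fourier transform.
arXiv:2103.13349.

\end{thebibliography}

\end{document}
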